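\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BoA}{\mathbf{A}}
\newcommand{\BoC}{\mathbf{C}}
\newcommand{\BoF}{\mathbf{F}}
\newcommand{\BoP}{\mathbf{P}}
\newcommand{\BoQ}{\mathbf{Q}}
\newcommand{\BoR}{\mathbf{R}}
\newcommand{\BoZ}{\mathbf{Z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\MB}{\mathcal{M}^{\mathrm{B}}}
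\newcommand{\MD}{\mathcal{M}^{\mathrm{Dol}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ptau}{{}^{\mathfrak{p}}\!\tau}
\newcommand{\pD}{{}^{\mathfrak{p}}\mathcal{D}}
\DeclareMathOperator{\HO}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title[P=W in characteristic dividing the rank]{Failure of P=W in characteristic dividing the rank, and a correction on the representation variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the perverse and weight filtrations on the cohomology of the twisted $\GL_r$-character variety of a curve of genus $g\geq 2$, with coefficients in an arbitrary Noetherian ring. We prove that the P=W identity, which holds with rational coefficients, is false over $\BoF_p$ for every prime $p$ dividing $r$. More precisely, the identity holds in degrees at most two if and only if the coefficient ring has no $r$-torsion. The reason is that algebraic tori generate the second integral homology group, whereas a smooth Hitchin fibre carries only a subgroup of index $r$.

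We then show that the top step of the identity can be repaired by measuring weights on the representation variety. This works over every coefficient ring, for classes coming from integral cohomology in degrees at most $2(g-1)(r-1)+1$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $C$ be a smooth projective complex curve of genus $g\geq 2$, and let $r\geq 2$ and $d$ be coprime integers. Nonabelian Hodge theory \cite{Hit87a,Don87,Cor88,Sim92} provides a homeomorphism between the moduli space $\MD$ of stable Higgs bundles of rank $r$ and degree $d$ and the twisted character variety $\MB$. We write $\CM$ for the common topological space. Its cohomology carries two filtrations of very different origins: the perverse filtration $P_\bullet$ of the Hitchin morphism on $\MD$, and the weight filtration $W_\bullet$ of the affine variety $\MB$. De Cataldo, Hausel and Migliorini \cite{dCHM12} conjectured that for $R=\BoQ$
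\begin{equation}
\label{eq:PW}
P_i\HO^k(\CM,R)=W_{2i}\HO^k(\CM,R)=W_{2i+1}\HO^k(\CM,R)\qquad\text{for all }i,k,
\end{equation}
and proved this in rank two. The case of genus two is due to de Cataldo, Maulik and Shen \cite{dCMS22a}. The general case was proved by Maulik and Shen \cite{MS24} and by Hausel, Mellit, Minets and Schiffmann \cite{HMMS22}, and a third proof was given in \cite{MSY25}. The version for $\SL_r$ is treated in \cite{dCMS22b} for prime $r$ and in \cite{Ope26} for composite $r$. For a recent application, to the pure part of the cohomology of $\MB$, see \cite{SV26}.

\subsubsection{Coefficients}
All of these results concern coefficients of characteristic zero. Their proofs use the decomposition theorem, together with Chern characters or $\mathfrak{sl}_2$-triples. The two filtrations, on the other hand, are defined over any coefficient ring $R$: for weights see \cite{GS96,CG14}, and for the perverse filtration see \cite{BBD82,dCM10}. Moreover the integral cohomology of these moduli spaces is well behaved. It has tautological generators \cite{Mar07}, and it is torsion-free for the moduli space of stable bundles \cite{AB83} and for that of $\SL_r$-Higgs bundles \cite{GrS22}.

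So one may ask whether \eqref{eq:PW} holds over every $R$, and in particular over finite fields. We have not seen this stated in print as a formal conjecture, and we know of no earlier work that decides it. In this paper we show that the answer is no, in every rank $r\geq 2$ and every genus $g\geq 2$.

\subsubsection{The geometric P=W conjecture}
One reason to hope for a positive answer comes from the proposal \cite{KNPS15,Sim16} that \eqref{eq:PW} has a topological explanation. Near infinity, the Hitchin morphism should be modelled on the map to the dual complex of a compactification of $\MB$, and smooth Hitchin fibres should correspond to the small tori that link the deepest boundary strata. This picture and its consequences for the top weight part of rational cohomology are studied in \cite{HLSY21,MMS22}. An explanation of this kind, applied to all of the boundary strata, would not depend on the coefficients. We will see that every normal crossing compactification has a stratum to which it cannot apply.

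\subsection{The main results}

\subsubsection{The two filtrations in degree two}
Let $R$ be a commutative Noetherian ring, and let $R[r]\subseteq R$ be the ideal of elements killed by $r$.

\begin{theorem}[=Theorem~\ref{thm:degree2}]
\label{intro:degree2}
We have
\[
W_3\HO^2(\CM,R)=0\qquad\text{and}\qquad P_1\HO^2(\CM,R)\cong R[r].
\]
The identity \eqref{eq:PW} holds for all $i$ and all $k\leq 2$ if and only if $R[r]=0$.
\end{theorem}

The classes responsible for the failure are explicit. Let $\CE$ be a universal bundle on $\MD\times C$, let $x\in C$, and let $w\in\HO^2(\CM,\BoZ/r)$ be the reduction modulo $r$ of $c_1(\CE|_{\CM\times\{x\}})$.

\begin{corollary}
\label{intro:modp}
Let $p$ be a prime dividing $r$. The image of $w$ in $\HO^2(\CM,\BoF_p)$ spans the one-dimensional space $P_1\HO^2(\CM,\BoF_p)$, and it has weight four. So the P=W identity is false over $\BoF_p$.
\end{corollary}

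Since $P_1\HO^2$ and $W_2\HO^2$ have different dimensions over $\BoF_p$, no other identification of the two cohomology groups can match the filtrations.

\subsubsection{Algebraic tori and Hitchin fibres}
Theorem~\ref{intro:degree2} comes from a comparison of two lattices. Let $F\subset\MD$ be the Hitchin fibre of a smooth spectral curve.

\begin{theorem}[=Propositions~\ref{prop:basis} and \ref{prop:fibre}]
\label{intro:lattices}
The group $\HO_2(\CM,\BoZ)$ has a basis of classes represented by morphisms $(\BoC^*)^2\to\MB$. There is an exact sequence
\[
\HO_2(F,\BoZ)\longrightarrow\HO_2(\CM,\BoZ)\xrightarrow{\ w\ }\BoZ/r\longrightarrow 0.
\]
\end{theorem}

The quotient $\BoZ/r$ is generated by a copy of the twisted character variety of genus one, which is a two-dimensional torus \cite{HRV08}.

\begin{corollary}[=Corollary~\ref{cor:boundary}]
\label{intro:boundary}
Every simple normal crossing compactification of $\MB$ has a boundary stratum of codimension two whose linking torus is not homologous to a cycle in a smooth Hitchin fibre.
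\end{corollary}

This does not contradict the geometric P=W conjecture, which is a statement about the map to the dual complex.

\subsubsection{Weights on the representation variety}
Let $q\colon Z\to\MB$ be the quotient map from the twisted representation variety. It is a principal $\PGL_r$-bundle, and $q^*w=0$. This suggests measuring weights on $Z$. We prove that doing so repairs the top step of the identity in a range that grows with $g$ and $r$.

\begin{theorem}[=Theorem~\ref{thm:repair}]
\label{intro:repair}
Let $k\leq 2(g-1)(r-1)+1$ and let $\kappa\in\HO^k(\CM,\BoZ)\otimes R\subseteq\HO^k(\CM,R)$.
\begin{enumerate}
\item We have $\kappa\in P_{k-1}\HO^k(\CM,R)$ if and only if $q^*\kappa\in W_{2k-1}\HO^k(Z,R)$.
\item If $\kappa\in W_{2k-1}\HO^k(\MB,R)$ then $\kappa\in P_{k-1}\HO^k(\CM,R)$. The converse holds if $r$ is invertible in $R$.
\end{enumerate}
\end{theorem}

For $k\leq 2$ the restriction to $\HO^k(\CM,\BoZ)\otimes R$ is vacuous. In degrees greater than two we treat only the top step of the two filtrations, and only in the stated range. In particular we do not decide here whether all of \eqref{eq:PW} holds over $\BoF_p$ for $p\nmid r$.

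\subsection{Conventions and notations}
\begin{itemize}
\item The integers $g\geq 2$, $r\geq 2$ and $d$, with $\gcd(r,d)=1$, are fixed, as is the point $x\in C$. We put
\[
N=r^2(g-1)+1,\qquad b=\binom{2g}{2}+1,\qquad \nu=(g-1)(r-1).
\]
\item We write $[A,B]=ABA^{-1}B^{-1}$.
\item If $f\colon Y\to\BoC^*$ is continuous, $[f]\in\HO^1(Y,\BoZ)$ is the pullback of the standard generator.
\item The class of a point of a curve is denoted $\pt$. For $c\in\HO^k(Y\times C)$ we write $c/[C]\in\HO^{k-2}(Y)$ for the integral of $c$ along $C$.
\item When a map $Y\to\CM$ is understood, we write $\kappa|_Y$ for the pullback of $\kappa$.
\item All functors between derived categories are derived.
\end{itemize}

\section{The Betti and Dolbeault moduli spaces}

\subsection{The character variety}
Let $\zeta$ be a primitive $r$th root of unity. We define
\[
Z=\Big\{(A_1,B_1,\ldots,A_g,B_g)\in\GL_r(\BoC)^{2g}\ \Big|\ \prod_{i=1}^g[A_i,B_i]=\zeta\Big\}.
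\]
This is a smooth affine variety on which $\PGL_r$ acts freely by conjugation. The quotient $\MB$ is smooth and affine, and $q\colon Z\to\MB$ is a principal bundle \cite[\S 2.2]{HRV08}.

After choosing standard generators of $\pi_1(C,x)$, a point of $Z$ defines a homomorphism $\pi_1(C,x)\to\PGL_r$, and hence a flat $\PGL_r$-bundle on $C$ trivialised at $x$. The resulting bundle on $Z\times C$ descends to a topological $\PGL_r$-bundle $\CP$ on $\MB\times C$.

\subsection{Higgs bundles}
The moduli space $\MD$ of stable Higgs bundles $(E,\phi\colon E\to E\otimes K_C)$ of rank $r$ and degree $d$ is smooth of dimension $2N$. It carries a universal family, with underlying bundle $\CE$ on $\MD\times C$. The Hitchin morphism
\[
h\colon\MD\longrightarrow\BoA=\bigoplus_{i=1}^r\HO^0(C,K_C^{\otimes i})\cong\BoC^N
\]
is proper. Let $\BoA^\circ\subset\BoA$ be the dense open subset parametrising smooth spectral curves $\pi\colon\widetilde{C}\to C$. Such a curve has genus $N$. The morphism $h$ is smooth over $\BoA^\circ$, and $L\mapsto\pi_*L$ identifies the fibre with a component $\Pic^e(\widetilde{C})$ of the Picard variety \cite{Hit87b,BNR89}.

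We use the nonabelian Hodge correspondence in the following form.

\begin{theorem}[{\cite{Hit87a,Don87,Cor88,Sim92}, \cite[\S 5]{HT04}}]
For a suitable $\zeta=e^{\pm 2\pi\sqrt{-1}d/r}$, there is a homeomorphism $\MD\cong\MB$ under which the $\PGL_r$-bundle associated to $\CE$ is topologically isomorphic to $\CP$.
\end{theorem}

Indeed, both spaces are the quotient by the gauge group of the space of solutions of Hitchin's equations on a fixed Hermitian bundle, and both projective bundles descend from that fixed bundle.

\subsection{Homology in low degrees}

\begin{lemma}
\label{lem:H2}
The space $\CM$ is connected, $\HO_1(\CM,\BoZ)\cong\BoZ^{2g}$ and $\HO_2(\CM,\BoZ)\cong\BoZ^b$. In particular $\HO^k(\CM,R)=\Hom(\HO_k(\CM,\BoZ),R)$ for $k\leq 2$.
\end{lemma}

\begin{proof}
Let $\CN$ be the moduli space of stable vector bundles of rank $r$ and degree $d$. By \cite[\S 9]{AB83} it is connected, its homology is torsion-free, and its first two Betti numbers are $2g$ and $b$. The open subset of $\MD$ on which $E$ is stable is the vector bundle $\mathrm{T}^*\CN$. It is therefore enough to show that its complement has complex codimension at least two.

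Let $\BoC^*$ act by scaling the Higgs field. Every orbit has a limit at $0$, and the limit lies in $\CN$ exactly when $E$ is stable. Any other fixed point has the form $E=E_1\oplus\cdots\oplus E_l$ with $l\geq 2$, all $E_i$ nonzero, $\phi(E_i)\subseteq E_{i+1}\otimes K_C$ for $i<l$, and $\phi(E_l)=0$. Put $U_k=\bigoplus_i\mathcal{H}om(E_i,E_{i+k})$. The tangent space at such a point is
\[
\bigoplus_k\mathbf{H}^1\big(U_k\xrightarrow{[\phi,-]}U_{k+1}\otimes K_C\big),
\]
and the $k$th summand has weight $-k$. For $k=l-1$ this summand is $\HO^1(C,\mathcal{H}om(E_1,E_l))$.

Now $E_l$ is a Higgs subbundle and $E_1$ is a Higgs quotient. By stability, $\mathcal{H}om(E_1,E_l)$ has negative degree, so by Riemann--Roch the summand has dimension at least $(g-1)+1\geq 2$. By \cite{BB73} the attracting set of this fixed component has codimension at least two. There are finitely many fixed components, and the result follows.
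\end{proof}

\subsection{Tautological classes}
\label{sec:taut}
We write
\[
c_1(\CE)=\xi+\beta+d\cdot\pt,\qquad \xi\in\HO^2(\CM,\BoZ),\quad\beta\in\HO^1(\CM,\BoZ)\otimes\HO^1(C,\BoZ).
\]
The class $\sigma=\frac12\beta^2/[C]$ is an integral combination of products of two classes in $\HO^1(\CM,\BoZ)$. The class $\chi=\ch_2(\CE)/[C]=d\xi+\sigma-c_2(\CE)/[C]$ is integral as well. We define
\begin{equation}
\label{eq:alphaeta}
\alpha=-\tfrac12\ch_2(\End\CE)/[C],\qquad \eta=d\xi-r\chi.
\end{equation}
From $\ch_2(\End\CE)=2r\ch_2(\CE)-c_1(\CE)^2$ we obtain $\alpha=\eta+\sigma$. Thus $\alpha$ and $\eta$ belong to the torsion-free group $\HO^2(\CM,\BoZ)$. The class $\alpha$ depends only on $\CP$, and so it can be computed on the Betti side.

Let $w=\xi\bmod r$, so that
\begin{equation}
\label{eq:etaw}
\eta\bmod r=d\cdot w.
\end{equation}
The pullback of $\CP$ to $Z\times\{x\}$ is trivial. Hence the pullback of $\CE$ to $Z\times\{x\}$ is topologically a sum of $r$ copies of one line bundle, and
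\begin{equation}
\label{eq:qw}
q^*w=0.
\end{equation}

The normalised Chern character $\ch^\natural=\ch(\CE)\exp(-c_1(\CE)/r)$ depends only on $\CP$, and $\ch_2^\natural/[C]=-\alpha/r$. The following two results on rational cohomology are needed only in \S\ref{sec:rep}.

\begin{theorem}[{\cite{Mar02}}]
\label{thm:markman}
The ring $\HO^*(\CM,\BoQ)$ is generated by the K\"unneth components of the Chern classes of $\CE$.
\end{theorem}

\begin{theorem}[{\cite{She17}}]
\label{thm:shende}
For $k\geq 2$, the K\"unneth components of $\ch_k^\natural$ lie in $W_{2k}\HO^*(\MB,\BoQ)$.
\end{theorem}

\section{Weight and perverse filtrations over a ring}

\subsection{The weight filtration}
Let $U$ be a smooth quasi-projective variety. Let $j\colon U\hookrightarrow X$ be an open embedding into a smooth projective variety, with complement a simple normal crossing divisor. We define
\[
W_{k+i}\HO^k(U,R)=\im\big(\HO^k(X,\tau^{\leq i}j_*R)\to\HO^k(U,R)\big).
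\]
For $R=\BoQ$ this is Deligne's weight filtration \cite{Del71}, which is preserved by pullback. For general $R$ we refer to \cite{GS96,CG14}. We will not need independence of $X$, because our proofs apply to every choice of it. Note that $W_{2k}\HO^k=\HO^k$.

For $y\in X$ we choose a small polydisc $V_y$ centred at $y$, in coordinates adapted to the boundary. We call $L_y=V_y\cap U$ a \emph{link} of $U$. It has the homotopy type of a compact torus, whose dimension is the number of boundary components through $y$. The stalk of $\mathcal{H}^k(j_*R)$ at $y$ is $\HO^k(L_y,R)$.

\begin{lemma}
\label{lem:links}
A class $\kappa\in\HO^k(U,R)$ lies in $W_{2k-1}$ if and only if it vanishes on every link.
\end{lemma}

\begin{proof}
We have $\HO^k(U,R)=\HO^k(X,\tau^{\leq k}j_*R)$. By the truncation triangle, $W_{2k-1}\HO^k(U,R)$ is the kernel of the map from this group to $\HO^0(X,\mathcal{H}^k(j_*R))$.
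\end{proof}

We fix $\lambda\in\BoR^m$ with coordinates linearly independent over $\BoQ$. For $\rho\in\BoR$ we put
\[
S_\rho=\{t\in(\BoC^*)^m\mid |t_i|=e^{-\rho\lambda_i}\text{ for all }i\}.
\]
This compact torus is a deformation retract of $(\BoC^*)^m$.

\begin{lemma}
\label{lem:torus}
Let $f\colon(\BoC^*)^m\dashrightarrow U$ be a rational map. For $\rho\gg0$, the map $f$ is defined along $S_\rho$ and sends it into a link of $U$. In particular, if $f$ is a morphism then $f^*W_{2k-1}\HO^k(U,R)=0$.
\end{lemma}

\begin{proof}
Embed $X$ in $\BoP^s$ and write $f=[f_0:\cdots:f_s]$, where the $f_i$ are Laurent polynomials. Choose a nonzero Laurent polynomial $f_\infty$ such that $f$ is a morphism to $U$ wherever $f_\infty\neq 0$.

A nonzero Laurent polynomial has a unique term whose exponent has the least pairing with $\lambda$. On $S_\rho$ the polynomial equals this term times $1+o(1)$, uniformly as $\rho\to\infty$. So $f_\infty$ has no zeros on $S_\rho$ for large $\rho$.

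Let $t^a$ be the monomial with the least pairing among those that occur in $f_0,\ldots,f_s$. Then $f_i/t^a$ tends uniformly on $S_\rho$ to the coefficient of $t^a$ in $f_i$, and these coefficients are not all zero. Thus $f(S_\rho)$ converges to a single point $y\in X$, and it is eventually contained in $L_y$. The last statement follows from Lemma~\ref{lem:links}.
\end{proof}

\subsection{The perverse filtration}
Put $K=h_*R[N]$. Using the middle perverse t-structure on constructible complexes of $R$-modules \cite{BBD82}, we define
\[
P_i\HO^k(\CM,R)=\im\big(\HO^{k-N}(\BoA,\ptau^{\leq i}K)\to\HO^k(\CM,R)\big).
\]
For $R=\BoQ$ this is the filtration in \eqref{eq:PW}. The next lemma is the first step of the description of perverse filtrations by flags in \cite{dCM10}. We include a proof, to make it clear that the coefficients play no role.

\begin{lemma}
\label{lem:perverse}
Let $F$ be any fibre of $h$ over $\BoA^\circ$. Then $P_k\HO^k(\CM,R)=\HO^k(\CM,R)$, and
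\[
P_{k-1}\HO^k(\CM,R)=\ker\big(\HO^k(\CM,R)\to\HO^k(F,R)\big).
\]
\end{lemma}

\begin{proof}
On a variety $Y$ we have $\pD^{\geq 0}(Y)\subseteq\CD^{\geq-\dim Y}(Y)$. So $\HO^{k-N}(\BoA,\ptau^{\geq k+1}K)=0$, which gives the first statement.

Put $K'=\ptau^{\geq k}K$. Then $P_{k-1}\HO^k(\CM,R)$ is the kernel of the map to $\HO^{k-N}(\BoA,K')$. Let $\imath\colon Y\hookrightarrow\BoA$ be the complement of $\BoA^\circ$. Since $\imath^!K'\in\pD^{\geq k}(Y)$ and $\dim Y<N$, we have $\HO^{k-N}(Y,\imath^!K')=0$. Therefore $\HO^{k-N}(\BoA,K')$ injects into $\HO^{k-N}(\BoA^\circ,K')$.

Over $\BoA^\circ$ the cohomology sheaves of $K$ are locally constant, so $K'$ restricts to $\tau^{\geq k-N}K$. It follows that $\HO^{k-N}(\BoA^\circ,K')$ is the space of sections of the local system $\mathcal{H}^k(h_*R)$ on $\BoA^\circ$. As $\BoA^\circ$ is connected, this space injects into the stalk $\HO^k(F,R)$.
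\end{proof}

\section{Algebraic tori in the character variety}

In this section we construct a basis of $\HO_2(\CM,\BoZ)$. Let $T=(\BoC^*)^2$, with coordinates $s,t$, and let $[T]\in\HO_2(T,\BoZ)$ be the class on which $[s][t]$ takes the value one. We use the same symbol for a morphism $T\to\MB$ and for the image of $[T]$ under it. We define
\[
a_i=[\det A_i],\qquad b_i=[\det B_i]\qquad\text{in }\HO^1(\MB,\BoZ).
\]

\subsection{Three families of tori}
\label{sec:tori}
Let $\mathsf{X}=\diag(1,\zeta,\ldots,\zeta^{r-1})$, and let $\mathsf{Y}$ be the cyclic permutation matrix for which $\mathsf{X}\mathsf{Y}=\zeta\mathsf{Y}\mathsf{X}$. Let $D_k(s)$ be the diagonal matrix with $k$th entry $s$ and all other entries one. For any invertible diagonal matrix $D$ we have
\[
[\mathsf{X},\mathsf{Y}D]=\zeta=[\mathsf{Y}^{-1}D,\mathsf{X}].
\]
In each of the following families, every matrix that is not specified is the identity.

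\subsubsection{The Heisenberg torus}
Consider the morphism $T\to Z$ given by $(A_1,B_1)=(s\mathsf{X},t\mathsf{Y})$. Conjugating by $\mathsf{X}$ multiplies $t$ by $\zeta$, and conjugating by $\mathsf{Y}$ multiplies $s$ by $\zeta^{-1}$. The composite $T\to\MB$ therefore factors as
\[
T\xrightarrow{(s,t)\mapsto(s^r,t^r)}T\xrightarrow{\ H\ }\MB.
\]
Since $\det(s\mathsf{X})=\pm s^r$ and $\det(t\mathsf{Y})=\pm t^r$, we have $H^*a_1=[s]$ and $H^*b_1=[t]$. The remaining $a_i,b_i$ pull back to zero.

\subsubsection{Diagonal tori}
For each $1\leq i\leq g$ choose $i'\neq i$, which is possible because $g\geq2$. We define $O_i\colon T\to Z\to\MB$ by
\[
(A_i,B_i)=(D_1(s),D_2(t)),\qquad (A_{i'},B_{i'})=(\mathsf{X},\mathsf{Y}).
\]
Then $a_i$ and $b_i$ pull back to $[s]$ and $[t]$, and the other generators pull back to zero.

\subsubsection{Mixed tori}
Let $i<j$, $u\in\{a_i,b_i\}$ and $v\in\{a_j,b_j\}$. We define $G_{u,v}\colon T\to Z\to\MB$ by
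\[
(A_i,B_i)=\begin{cases}(\mathsf{Y}^{-1}D_1(s),\mathsf{X})&\text{if }u=a_i,\\(\mathsf{X},\mathsf{Y}D_1(s))&\text{if }u=b_i,\end{cases}
\qquad
(A_j,B_j)=\begin{cases}(D_1(t),1)&\text{if }v=a_j,\\(1,D_1(t))&\text{if }v=b_j.\end{cases}
\]
Then $u$ and $v$ pull back to $[s]$ and $[t]$, and the other generators pull back to zero.

\subsection{A basis of the second homology}

\begin{lemma}
\label{lem:alpha}
We have $\langle\alpha,H\rangle=0$ and $\langle\alpha,O_i\rangle=\pm1$.
\end{lemma}

\begin{proof}
The projective representation given by $(s\mathsf{X},t\mathsf{Y})$ does not depend on $(s,t)$. Hence $\alpha$ pulls back to zero on the $r^2$-fold cover of the Heisenberg torus, and so $r^2\langle\alpha,H\rangle=0$.

In the family $O_i$, every commutator $[A_k,B_k]$ is central. The family of projective bundles is thus pulled back along the map that collapses $C$ to a wedge of two-dimensional tori $\Sigma_1\vee\cdots\vee\Sigma_g$. This map sends $[C]$ to $\sum_k[\Sigma_k]$, so $O_i^*\alpha$ is a sum of contributions from the $\Sigma_k$. For $k\neq i$ the family on $\Sigma_k$ is constant, and it contributes zero.

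On $T\times\Sigma_i$ the projective bundle is associated to a sum of line bundles $\CL_1\oplus\cdots\oplus\CL_r$. The holonomies $(s_j,t_j)$ of $\CL_j$ are the $j$th diagonal entries of $(A_i,B_i)$. Up to an overall sign, $c_1(\CL_j)=[s_j]\otimes\gamma+[t_j]\otimes\gamma'$, where $\gamma,\gamma'$ is the basis of $\HO^1(\Sigma_i,\BoZ)$ dual to the two generating loops. Therefore
\begin{align*}
O_i^*\alpha&=-\tfrac14\sum_{j,l}\big(c_1(\CL_j)-c_1(\CL_l)\big)^2/[\Sigma_i]
=\pm\tfrac12\sum_{j,l}\big([s_j]-[s_l]\big)\big([t_j]-[t_l]\big)\\
&=\pm\Big(r\sum_j[s_j][t_j]-\sum_j[s_j]\sum_l[t_l]\Big).
\end{align*}
Here $s_1=s$, $t_2=t$, and all of the other entries are one. The last expression is thus $\mp[s][t]$.
\end{proof}

\begin{proposition}
\label{prop:basis}
\leavevmode
\begin{enumerate}
\item The classes $a_i,b_i$ form a basis of $\HO^1(\CM,\BoZ)$. The dual basis of $\HO_1(\CM,\BoZ)$ is represented by morphisms $\BoC^*\to\MB$.
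\item The classes $H$, $O_i$ and $G_{u,v}$ form a basis of $\HO_2(\CM,\BoZ)$.
\item The products of pairs of distinct classes among the $a_i,b_i$, together with either $\alpha$ or $\eta$, form a basis of $\HO^2(\CM,\BoZ)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The restrictions of the $O_i$ to the two factors of $T$ give $2g$ classes dual to the $a_i,b_i$. Since $\HO_1(\CM,\BoZ)\cong\BoZ^{2g}$, this proves (1).

The list in (2) has $1+g+4\binom g2=b$ members, and so does the list in (3). By \S\ref{sec:tori} and Lemma~\ref{lem:alpha}, the nonzero pairings between them are as follows:
\begin{itemize}
\item $H$ pairs to $1$ with $a_1b_1$;
\item $O_i$ pairs to $1$ with $a_ib_i$, and to $\pm1$ with $\alpha$;
\item $G_{u,v}$ pairs to $1$ with $uv$, and to some integer with $\alpha$.
\end{itemize}
The class $O_1-H$ pairs to $\pm 1$ with $\alpha$ and to zero with all of the products. It follows that the pairing matrix has determinant $\pm1$. By Lemma~\ref{lem:H2}, the groups $\HO_2(\CM,\BoZ)$ and $\HO^2(\CM,\BoZ)$ are dual lattices of rank $b$, so both lists are bases. Finally, $\alpha-\eta=\sigma$ is an integral combination of the products.
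\end{proof}

\section{Restriction to a Hitchin fibre}
\label{sec:fibre}

Choose a section of $K_C^{\otimes r}$ with simple zeros, and let $\pi\colon\widetilde{C}\to C$ be the spectral curve obtained by extracting its $r$th root. This curve is smooth, and $\pi$ is totally ramified over each zero. From now on $F=\Pic^e(\widetilde{C})$ denotes the corresponding Hitchin fibre, and $\theta_F\in\HO^2(F,\BoZ)$ is its principal polarisation. The fibres over $\BoA^\circ$ are all isotopic in $\CM$, so this choice does not affect the statements below.

\subsection{The universal bundle on the fibre}
The following calculation is standard; compare \cite{dCHM12,dCMS22a}. What matters to us is the factor $r$.

\begin{lemma}
\label{lem:GRR}
We have $\eta|_F=r\theta_F$. Moreover $\ch^\natural|_{F\times C}-r$ lies in $\HO^2(F,\BoQ)\otimes\HO^2(C,\BoQ)$.
\end{lemma}

\begin{proof}
We have $\CE|_{F\times C}=(\mathrm{id}\times\pi)_*\CL$ for some Poincar\'e bundle $\CL$ on $F\times\widetilde{C}$. By \cite[VIII, \S2]{ACGH85},
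\[
c_1(\CL)=\ell+\gamma+e\cdot\pt,\qquad \gamma^2=-2\theta_F\cdot\pt,
\]
where $\ell\in\HO^2(F,\BoZ)$ and $\gamma\in\HO^1(F,\BoZ)\otimes\HO^1(\widetilde{C},\BoZ)$. The relative Todd class of $\pi$ is $1+(d-e)\pt$. Put $\delta=(\mathrm{id}\times\pi)_*\gamma+d\cdot\pt$. The Grothendieck--Riemann--Roch theorem gives
\[
\ch(\CE|_{F\times C})=\exp(\ell)\,(r+\delta-\theta_F\cdot\pt).
\]
Thus $\xi|_F=r\ell$ and $\chi|_F=d\ell-\theta_F$, and $\eta|_F=r\theta_F$ follows from \eqref{eq:alphaeta}. Since $\delta^3=0$ and $\delta\cdot\pt=0$, we also obtain
\[
\ch^\natural|_{F\times C}=(r+\delta-\theta_F\cdot\pt)\exp(-\delta/r)=r-\frac{\delta^2}{2r}-\theta_F\cdot\pt.\qedhere
\]
\end{proof}

\subsection{The lattice carried by the fibre}

\begin{proposition}
\label{prop:fibre}
The map $\HO_1(F,\BoZ)\to\HO_1(\CM,\BoZ)$ is surjective, and the sequence
\[
\HO_2(F,\BoZ)\longrightarrow\HO_2(\CM,\BoZ)\xrightarrow{\ w\ }\BoZ/r\longrightarrow0
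\]
is exact. The element $w(H)$ generates $\BoZ/r$.
\end{proposition}

\begin{proof}
The determinant $\MD\to\Pic^d(C)$ restricts on $F$ to a translate of the norm map. So the composite
\[
\HO_1(F,\BoZ)\to\HO_1(\CM,\BoZ)\to\HO_1(\Pic^d(C),\BoZ)
\]
is identified with $\pi_*\colon\HO_1(\widetilde{C},\BoZ)\to\HO_1(C,\BoZ)$. This map is surjective, because a loop based at a point of total ramification lifts to a loop. The second and third groups are both free of rank $2g$. Hence the second map is an isomorphism and the first is surjective.

It follows that $\HO^1(\CM,\BoZ)$ maps isomorphically onto a direct summand $V$ of $\HO^1(F,\BoZ)$, and that $\bigwedge^2V$ is a direct summand of $\HO^2(F,\BoZ)=\bigwedge^2\HO^1(F,\BoZ)$. For each prime $p$, the reduction of $\theta_F$ is a bivector of rank $2N>2g$. It therefore does not lie in $\bigwedge^2(V/pV)$. We deduce that $\bigwedge^2V\oplus\BoZ\theta_F$ is a direct summand of $\HO^2(F,\BoZ)$.

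Now use the basis of Proposition~\ref{prop:basis}(3) that contains $\eta$ to identify $\HO_2(\CM,\BoZ)$ with $\BoZ^{b-1}\oplus\BoZ$. The products restrict to a basis of $\bigwedge^2V$, and $\eta$ restricts to $r\theta_F$. So the image of $\HO_2(F,\BoZ)$ is $\BoZ^{b-1}\oplus r\BoZ$, which is the kernel of the surjection $\eta\bmod r$. Exactness follows from \eqref{eq:etaw}, as $d$ is invertible modulo $r$.

The tori $O_i$ and $G_{u,v}$ lift to $Z$, so $w$ vanishes on them by \eqref{eq:qw}. Together with $H$ they generate $\HO_2(\CM,\BoZ)$. Since $w$ is surjective, $w(H)$ is a generator.
\end{proof}

\section{Failure of the P=W identity}

\begin{theorem}
\label{thm:degree2}
Let $R$ be a commutative Noetherian ring. Then $W_3\HO^2(\CM,R)=0$, and
\[
P_1\HO^2(\CM,R)=\{\varphi\circ w\mid\varphi\in\Hom(\BoZ/r,R)\}\cong R[r].
\]
The identity \eqref{eq:PW} holds for all $i$ and all $k\leq2$ if and only if $R[r]=0$.
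\end{theorem}

\begin{proof}
By Lemma~\ref{lem:H2}, we may view classes of degree at most two as homomorphisms from integral homology to $R$. A class in $W_3\HO^2$ vanishes on every algebraic torus by Lemma~\ref{lem:torus}, and so it is zero by Proposition~\ref{prop:basis}(2). In the same way $W_1\HO^1=0$, by Proposition~\ref{prop:basis}(1).

By Lemma~\ref{lem:perverse}, a class lies in $P_1\HO^2$ if and only if it kills the image of $\HO_2(F,\BoZ)$. By Proposition~\ref{prop:fibre}, this means that it factors through $w$. The same two results give $P_0\HO^1=0$ and $P_{-1}\HO^0=0$.

We also have $P_k\HO^k=\HO^k=W_{2k}\HO^k$ and $W_{-1}\HO^0=0$. So \eqref{eq:PW} always holds for $k\leq 1$, and it holds for $k=2$ if and only if $P_1\HO^2=0$.
\end{proof}

Taking $R=\BoF_p$ with $p\mid r$ proves Corollary~\ref{intro:modp}. For example, if $g=r=2$ then $\HO^2(\CM,\BoF_2)$ has dimension seven and is entirely of weight four, whereas its restriction to a smooth Hitchin fibre has a one-dimensional kernel.

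\begin{corollary}
\label{cor:boundary}
Let $X$ be a smooth projective compactification of $\MB$ with simple normal crossing boundary. The links of the points that lie on exactly two boundary components generate $\HO_2(\CM,\BoZ)$. In particular one of them is not homologous to a cycle in a fibre of $h$ over $\BoA^\circ$.
\end{corollary}

\begin{proof}
The second homology of any link is generated by its coordinate two-tori. Each of these is homotopic to the link of a nearby point that lies on exactly two components. If such links did not generate $\HO_2(\CM,\BoZ)$, then for some prime $p$ a nonzero class in $\HO^2(\CM,\BoF_p)$ would vanish on every link. By Lemma~\ref{lem:links} this class would lie in $W_3$, which contradicts Theorem~\ref{thm:degree2}. So $w$ is nonzero on one of these links, and we conclude by Proposition~\ref{prop:fibre}.
\end{proof}

\begin{remark}
In genus one the Heisenberg torus is the whole character variety. The spectral curves are then non-reduced, so \S\ref{sec:fibre} does not apply. The failure of P=W in higher genus comes from the coexistence of this torus with smooth spectral curves.
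\end{remark}

\section{Weights on the representation variety}
\label{sec:rep}

In this section we prove Theorem~\ref{intro:repair}. We show that the restrictions of an integral class to the Hitchin fibre and to the links of $Z$ are all governed by a single lattice $\Gamma$. We then construct a torus inside a link of $Z$ that detects this lattice modulo every prime.

\subsection{A divided power algebra}
Let $\theta$ be a variable of degree two, and write $\theta^{[j]}=\theta^j/j!$. We define the graded ring
\[
\Gamma=\bigoplus_{j\geq0}\Big(\bigwedge\HO^1(\CM,\BoZ)\Big)\,\theta^{[j]}.
\]

\begin{definition}
A continuous map $Y\to\CM$ is \emph{admissible} if $Y$ has the homotopy type of a compact torus, and all K\"unneth components of the $\ch_k^\natural$ with $k\geq2$, except possibly $\ch_2^\natural/[C]$, vanish in $\HO^*(Y,\BoQ)$. For such a map we let
\[
\ev_Y\colon\Gamma\otimes\BoQ\to\HO^*(Y,\BoQ)
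\]
be the ring homomorphism that is given by pullback on $\HO^1(\CM,\BoQ)$ and sends $\theta$ to $\eta|_Y/r$.
\end{definition}

The divided powers of an integral class of degree two on a torus are integral. So $\ev_Y(\Gamma)\subseteq\HO^*(Y,\BoZ[1/r])$. If $w|_Y=0$, then $\eta|_Y$ is divisible by $r$, by \eqref{eq:etaw}, and so $\ev_Y(\Gamma)\subseteq\HO^*(Y,\BoZ)$. This applies to $Y=F$, and to every $Y$ that maps to $\CM$ through $Z$.

\begin{lemma}
\label{lem:admissible}
The fibre $F$ is admissible. So is every space with the homotopy type of a compact torus that maps to $\CM$ through a link of $\MB$ or through a link of $Z$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{lem:GRR}. A K\"unneth component of $\ch_k^\natural$ has degree $m\in\{2k-2,2k-1,2k\}$, and it lies in $W_{2k}$ by Theorem~\ref{thm:shende}. For $k\geq2$ we have $2k\leq 2m-1$, unless $k=m=2$. Pullback to $Z$ preserves the rational weight filtration. The second statement now follows from Lemma~\ref{lem:links}.
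\end{proof}

\begin{lemma}
\label{lem:universal}
For every $\kappa\in\HO^k(\CM,\BoQ)$ there is a $\widetilde\kappa\in\Gamma_k\otimes\BoQ$ such that $\kappa|_Y=\ev_Y(\widetilde\kappa)$ for all admissible $Y$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:markman}, the ring $\HO^*(\CM,\BoQ)$ is generated by $\HO^1(\CM,\BoQ)$, the class $\xi$, and the K\"unneth components of the $\ch_k^\natural$ for $k\geq2$. By Proposition~\ref{prop:basis}(3), both $\xi$ and $\ch_2^\natural/[C]$ are polynomials in $\eta$ and classes of degree one. Write $\kappa$ as a homogeneous polynomial in $\HO^1(\CM,\BoQ)$, $\eta$ and the remaining generators. Replace $\eta$ by $r\theta$, and the remaining generators by zero.
\end{proof}

\begin{lemma}
\label{lem:split}
Let $Y$ be admissible, with $w|_Y=0$. Assume that $\HO^1(\CM,\BoZ)$ maps isomorphically onto a direct summand $V$ of $\HO^1(Y,\BoZ)$. Assume also that the image of $\ev_Y(\theta)$ in $\bigwedge^2(\HO^1(Y,\BoZ)/V)$ has rank at least $2\nu$ modulo every prime. Then $\ev_Y\colon\Gamma_k\to\HO^k(Y,\BoZ)$ is split injective for $k\leq2\nu+1$.
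\end{lemma}

\begin{proof}
It is enough to prove injectivity modulo each prime $p$. Write $V_p=V/pV$ and $Q_p=\HO^1(Y,\BoF_p)/V_p$, and let $\overline\theta\in\bigwedge^2Q_p$ be the image of $\ev_Y(\theta)$. Putting $\overline\theta$ in normal form shows that $\overline\theta^{[j]}\neq0$ for $j\leq\nu$.

Filter $\HO^*(Y,\BoF_p)$ by the powers of the ideal generated by $V_p$. The associated graded algebra is $\bigwedge V_p\otimes\bigwedge Q_p$. A nonzero element of $\Gamma_k/p\Gamma_k$ has the form $\sum_{j\leq\nu}\mu_j\theta^{[j]}$ with $\mu_j\in\bigwedge^{k-2j}V_p$. If $j$ is the largest index with $\mu_j\neq0$, then the leading term of its image is $\mu_j\otimes\overline\theta^{[j]}$, which is nonzero.
\end{proof}

\begin{corollary}
\label{cor:splitF}
The map $\ev_F\colon\Gamma_k\to\HO^k(F,\BoZ)$ is split injective for $k\leq2\nu+1$.
\end{corollary}

\begin{proof}
The first assumption of Lemma~\ref{lem:split} holds by Proposition~\ref{prop:fibre}. The bivector $\ev_F(\theta)=\theta_F$ has rank $2N$ modulo every prime. Taking the quotient by $V$, which has rank $2g$, lowers its rank by at most $4g$. Finally, $N-2g-\nu=(r^2-r-1)(g-1)-1\geq0$.
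\end{proof}

\subsection{A torus at infinity}
We need commutators with prescribed determinants, a subject that goes back to Thompson \cite{Tho68}. We obtain them from the following theorem.

\begin{theorem}[{\cite{Sou86}}]
\label{thm:sourour}
Let $c$ be a non-scalar invertible $r\times r$ matrix over a field $\mathbf{K}$. Let $\beta_1,\ldots,\beta_r$ and $\gamma_1,\ldots,\gamma_r$ be elements of $\mathbf{K}$ with $\prod_j\beta_j\gamma_j=\det c$. Then $c=AA'$ for some matrices $A,A'$ over $\mathbf{K}$ with eigenvalues $(\beta_j)_j$ and $(\gamma_j)_j$ respectively.
\end{theorem}

\begin{corollary}
\label{cor:commutator}
Let $\mathbf{K}$ be an infinite field, let $c\in\SL_r(\mathbf{K})$ be non-scalar, and let $y,z\in\mathbf{K}^*$. Then $c=[A,B]$ for some $A,B\in\GL_r(\mathbf{K})$ with $\det A=y$ and $\det B=z$.
\end{corollary}

\begin{proof}
Choose distinct $\beta_j$ with product $y$, and apply Theorem~\ref{thm:sourour} with $\gamma_j=\beta_j^{-1}$. Then $A'=BA^{-1}B^{-1}$ for some $B\in\GL_r(\mathbf{K})$. The centraliser of $A$ is a split maximal torus. Multiplying $B$ on the right by one of its elements, we can give $B$ any determinant.
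\end{proof}

The next construction uses Goldman's twist flows \cite{Gol86} along $g-1$ separating curves.

\begin{proposition}
\label{prop:S}
There is a compact torus $S$ and a map $S\to Z$ with the following properties.
\begin{enumerate}
\item The image of $S$ in $Z$ lies in a link of $Z$, and its image in $\MB$ lies in a link of $\MB$.
\item The map $\ev_S\colon\Gamma_k\to\HO^k(S,\BoZ)$ is split injective for $k\leq2\nu+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T_0$ be the algebraic torus with coordinates $y_i,z_i$ for $1\leq i\leq g$, and $c_{ij}$ for $1\leq i<g$ and $1\leq j<r$. For $i<g$ put
\[
c_{ir}=\prod_{j<r}c_{ij}^{-1},\qquad c_i=\diag(c_{i1},\ldots,c_{ir}),
\]
and put $c_g=\zeta(c_1\cdots c_{g-1})^{-1}$. Each $c_i$ is a non-scalar element of $\SL_r(\BoC(T_0))$. By Corollary~\ref{cor:commutator}, we can solve
\[
[A_i,B_i]=c_i,\qquad\det A_i=y_i,\qquad\det B_i=z_i
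\]
over the function field $\BoC(T_0)$. This gives a morphism $U_0\to Z$ from a dense open subset $U_0\subseteq T_0$.

Let $T_1$ be the torus with coordinates $\delta_{ij}$ for $1\leq i<g$ and $1\leq j<r$. Put $\delta_{ir}=1$ and $\delta_i=\diag(\delta_{i1},\ldots,\delta_{ir})$. Conjugating $(A_i,B_i)$ by $\delta_i$ does not change $c_i$. Doing this for all $i<g$, we obtain a morphism $f\colon Y=U_0\times T_1\to Z$. By Lemma~\ref{lem:torus}, applied to $f$ and to $qf$, the compact torus $S=S_\rho\subset Y$ satisfies (1) for $\rho\gg 0$. It is admissible by Lemma~\ref{lem:admissible}. It is a product $S_0\times S_1$ of compact tori $S_0\subset U_0$ and $S_1\subset T_1$.

We next determine how $\alpha$ depends on the $\delta_{ij}$. Let $\CV$ and $\CV'$ be the bundles on $Y\times C$ with fibre $\mathfrak{gl}_r$ that are associated to the family before and after conjugation. Choose disjoint annuli $\Omega_1,\ldots,\Omega_{g-1}\subset C$ such that $\Omega_i$ cuts off the $i$th handle. The monodromy of $\CV$ around $\Omega_i$ is $\mathrm{Ad}(c_i)$, and $\CV'$ is obtained from $\CV$ by regluing along each $\Omega_i$ by $\mathrm{Ad}(\delta_i)$.

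Thus $\CV$ and $\CV'$ are identified outside the annuli. On $Y\times\Omega_i$ we have
\[
\CV=\bigoplus_{j,l}\CL_{jl},\qquad\CV'=\bigoplus_{j,l}\CL_{jl}\otimes\CL'_{jl},
\]
where the line bundles $\CL'_{jl}$ are trivialised along $Y\times\partial\Omega_i$. Up to signs independent of $j$ and $l$,
\[
c_1(\CL_{jl})=[c_{ij}/c_{il}]\otimes\gamma,\qquad c_1(\CL'_{jl})=[\delta_{ij}/\delta_{il}]\otimes\gamma^\vee,
\]
where $\gamma$ and $\gamma^\vee$ generate $\HO^1(\Omega_i,\BoZ)$ and $\HO^1(\Omega_i,\partial\Omega_i;\BoZ)$. By excision, the contribution of $\Omega_i$ to $\ch(\CV')-\ch(\CV)$ is the relative class $\sum_{j,l}\ch(\CL_{jl})(\ch(\CL'_{jl})-1)$. Since $c_1(\CL'_{jl})^2=0$ and $\sum_j[c_{ij}]=0$, we get
\[
\big(\ch_2(\CV')-\ch_2(\CV)\big)/[C]=\sum_{i<g}\pm\sum_{j,l}[c_{ij}/c_{il}][\delta_{ij}/\delta_{il}]=2r\sum_{i<g}\pm\sum_{j<r}[c_{ij}][\delta_{ij}].
\]

The classes $a_i$ and $b_i$ restrict to $[y_i]$ and $[z_i]$. These span a direct summand $V$ of $\HO^1(S,\BoZ)$ of rank $2g$. In particular $\sigma|_S$ is pulled back from $S_0$. From \eqref{eq:alphaeta} and $\eta=\alpha-\sigma$ we conclude that
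\[
\ev_S(\theta)=\theta_0+\sum_{i<g}\pm\sum_{j<r}[c_{ij}][\delta_{ij}],
\]
where $\theta_0$ is pulled back from $S_0$. The class $\theta_0$ is integral because $\ev_S(\theta)$ is.

The $2\nu$ classes $[c_{ij}]$ and $[\delta_{ij}]$, for $i<g$ and $j<r$, form a basis of $\HO^1(S,\BoZ)/V$. In this basis the image of $\ev_S(\theta)$ has matrix
\[
\begin{pmatrix}*&I\\-I&0\end{pmatrix},
\]
where $I$ is diagonal with entries $\pm1$. This matrix is invertible over $\BoZ$, so (2) follows from Lemma~\ref{lem:split}.
\end{proof}

\subsection{Comparison of the top steps}

\begin{theorem}
\label{thm:repair}
Let $R$ be a commutative Noetherian ring, let $k\leq2\nu+1$, and let $\kappa\in\H^k(\CM,\BoZ)\otimes R$.
\begin{enumerate}
\item We have $\kappa\in P_{k-1}\HO^k(\CM,R)$ if and only if $q^*\kappa\in W_{2k-1}\HO^k(Z,R)$.
\item If $\kappa\in W_{2k-1}\HO^k(\MB,R)$ then $\kappa\in P_{k-1}\HO^k(\CM,R)$. The converse holds if $r$ is invertible in $R$.
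\end{enumerate}
\end{theorem}

\begin{proof}
First let $\kappa_0\in\HO^k(\CM,\BoZ)$, and let $\widetilde\kappa_0\in\Gamma_k\otimes\BoQ$ be given by Lemma~\ref{lem:universal}. The class $\ev_F(\widetilde\kappa_0)=\kappa_0|_F$ is integral. By Corollary~\ref{cor:splitF}, the element $\widetilde\kappa_0$ is uniquely determined and belongs to $\Gamma_k$. We obtain a homomorphism
\[
\Phi\colon\HO^k(\CM,\BoZ)\to\Gamma_k
\]
such that restriction to any admissible $Y$ equals $\ev_Y\circ\Phi$ over $\BoQ$.

The cohomology of $Y$ is torsion-free. So this equality holds over $\BoZ$ if $w|_Y=0$, and it always holds over $\BoZ[1/r]$. Extending scalars, we find that
\begin{equation}
\label{eq:factor}
\kappa|_Y=(\ev_Y\otimes R)\big(\Phi_R(\kappa)\big)\quad\text{in }\HO^k(Y,R)
\end{equation}
whenever $Y$ is admissible and either $w|_Y=0$ or $r$ is invertible in $R$.

The maps $\ev_F$ and $\ev_S$ are split injective on $\Gamma_k$, so they remain injective after tensoring with $R$. Together with Lemma~\ref{lem:perverse}, this gives
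\[
\kappa\in P_{k-1}\HO^k(\CM,R)\iff\Phi_R(\kappa)=0\iff\kappa|_S=0.
\]

Suppose that $q^*\kappa\in W_{2k-1}\HO^k(Z,R)$, or that $\kappa\in W_{2k-1}\HO^k(\MB,R)$. Then $\kappa|_S=0$ by Lemma~\ref{lem:links} and Proposition~\ref{prop:S}(1), and so $\kappa\in P_{k-1}$.

Conversely, suppose that $\kappa\in P_{k-1}$, so that $\Phi_R(\kappa)=0$. The links of $Z$ are admissible, and $w$ vanishes on them by \eqref{eq:qw}. By \eqref{eq:factor}, $\kappa$ vanishes on all of them, and so $q^*\kappa\in W_{2k-1}\HO^k(Z,R)$ by Lemma~\ref{lem:links}. If $r$ is invertible in $R$, then \eqref{eq:factor} also applies to the links of $\MB$, and so $\kappa\in W_{2k-1}\HO^k(\MB,R)$.
\end{proof}

\end{document}
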